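\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Optimal Evacuation of Two Robots from a Disk\\ with Face-to-Face Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two robots of maximum speed $1$ stand at the centre of a unit disk, and both have to reach an \emph{exit} hidden on its boundary. They can share what they know only when they are at the same point. The least worst-case time in which they can \emph{evacuate} was known to lie between $5.255$ (Czyzowicz et al., 2015) and $5.6234$ (Disser and Schmitt, 2019).

We determine this time exactly. It equals $1+\chi+4\sin\chi\approx 5.616279$, where $\chi\approx 2.618689$ solves $\sin(\chi-2\sin\chi)=2\sin\chi$. In our algorithm each robot makes a single detour through the interior, returns to the boundary ahead of the point where it left, and searches the skipped arc backwards. The matching lower bound holds for all deterministic algorithms. It also shows that every optimal algorithm has a forced meeting: the robots must come together inside the disk while part of the boundary is still unexplored.
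\end{abstract}

\section{Introduction}

A group of searchers finds a hidden object sooner if it spreads out. When all members of the group must then get to the object, spreading out has a price. That price is highest when news of the discovery has to be delivered in person.

The basic problem of this kind concerns two robots that start at the centre of a unit disk and move with speed at most $1$. An exit lies at an unknown point of the boundary, and a robot sees it only on reaching it. The robots communicate \emph{face-to-face}, that is, only when they occupy the same point. The \emph{evacuation time} of an algorithm is the time needed, in the worst case, until both robots have reached the exit. Its optimal value has been open since the problem was posed in 2014.

In this paper we find the optimal value. We give an algorithm that is faster than all earlier ones, and we prove that no algorithm does better. The lower bound makes no assumption on the symmetry of the trajectories or on the order in which the boundary is searched.

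\subsection{Related work}

Disk evacuation was introduced by Czyzowicz, G\k{a}sieniec, Gorry, Kranakis, Martin and Paj\k{a}k~\cite{CGGKMP}. For two robots with wireless communication they found the optimal time, $1+2\pi/3+\sqrt3$. For face-to-face communication they proved a lower bound of $5.199$, and showed that searching the boundary in opposite directions from a common point takes time at most $5.740$.

The work closest to ours is that of Czyzowicz, Georgiou, Kranakis, Narayanan, Opatrny and Vogtenhuber~\cite{CGKNOV}. They reduced the upper bound to $5.628$ by interrupting the search with a detour through the interior. The detour includes a \emph{forced meeting}, which takes place even if no exit has been found. They also raised the lower bound to $3+\pi/6+\sqrt3\approx5.255$ by restricting the exit to the vertices of a hexagon. Brandt, Laufenberg, Lv, Stolz and Wattenhofer~\cite{BLLSW} then obtained $5.625$ with a detour that has no forced meeting, and Disser and Schmitt~\cite{DS} obtained $5.6234$ with two such detours. To our knowledge, $5.255$ and $5.6234$ have remained the best bounds; see~\cite{K26} for a recent account. The journal version of~\cite{CGKNOV} leaves open whether a forced meeting is necessary.

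We take the meeting protocol, the detour and the forced meeting from~\cite{CGGKMP,CGKNOV}. The device of running an algorithm without an exit and measuring what it has explored comes from the same papers. Algorithms in which robots meet and then search a remaining piece of the boundary together were used for triangles and squares by Chuangpishit, Mehrabi, Narayanan and Opatrny~\cite{CMNO}.

Other variants include trade-offs between the average and the worst case~\cite{CGS} and robots with asymmetric communication~\cite{GGK}. The area is surveyed in~\cite{survey}.

\subsection{Preliminaries and notation}\label{sec:prelim}

Algorithms are deterministic. The robots $R_1$ and $R_2$ know each other's algorithm, and a robot perceives the exit or the other robot only at its own location. It is convenient to let the robots leave the centre $O$ at time $-1$, so that no boundary point is visited before time $0$. Thus an algorithm has evacuation time at most $1+L$ if, for every exit, both robots reach it by time $L$.

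The \emph{search trajectories} $R_1(t)$ and $R_2(t)$ give the positions of the robots when the algorithm is run without an exit. For a boundary point $E$, let $\tau(E)$ be the first time at which one of these trajectories visits $E$. We say that $E$ is \emph{explored} at time $\tau(E)$. The length of a subset of the boundary is its arc-length measure. For $0\le r\le2$ we write
\[
\theta(r)=2\arcsin(r/2)
\]
for the length of the shorter arc spanned by a chord of length $r$. The function $\theta$ is convex, and $\theta(r)-r$ is increasing.

The function $2\sin x-\sin(x+2\sin x)$ has positive derivative on $[1/2,\pi/6]$ and changes sign between $0.522903$ and $0.522904$. Let $g$ be its zero in this interval. For the rest of the paper we fix
\[
g\approx0.522903,\qquad \chi=\pi-g\approx2.618689,\qquad \rho=2\sin g\approx0.998795,\qquad L=\chi+2\rho\approx4.616279 .
\]
Since $\sin(g+\rho)=\rho$ and $g+\rho<\pi/2$, we have
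\begin{equation}\label{eq:theta}
\theta(\rho)=2g,\qquad \theta(2\rho)=2g+2\rho .
\end{equation}
Both the upper and the lower bound use the concave function
\[
G(r)=3r-\theta(r)+2\pi-2L .
\]
By~\eqref{eq:theta} we have $G(2\rho)=0$. Moreover $G(\sqrt3)\approx0.1524$, and $\theta(1.97)\approx2.79475$ gives $G(1.97)\approx0.1659$. As $2\rho-1.97<0.028$, concavity yields
\begin{align}
G(r)&>0.15 &&\text{for } \sqrt3\le r\le1.97,\label{eq:G1}\\
G(r)&\ge 2\rho-r &&\text{for } 1.97\le r\le2\rho,\label{eq:G2}\\
G(r)&\le0 &&\text{for } 2\rho\le r\le2.\label{eq:G3}
\end{align}

\subsection{Outline and results of the paper}

Our main result is that the optimal evacuation time of two robots in the face-to-face model is
\[
1+L=1+\chi+4\sin\chi\approx5.616279 .
\]
Section~\ref{sec:alg} gives an algorithm with this evacuation time (Theorem~\ref{thm:upper}). Section~\ref{sec:lower} proves that no algorithm is faster (Theorem~\ref{thm:lower}) and that every optimal algorithm has a forced meeting (Theorem~\ref{thm:meeting}). The proofs involve no numerical optimization. The only numerical inputs are values of elementary functions at a few explicit points.

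\section{Evacuation Algorithm}\label{sec:alg}

Each robot follows its search trajectory until it finds the exit or is told where the exit is. A robot that finds the exit alone fetches the other one, essentially as in~\cite{CGKNOV}. We state the rule for $R_2$; the rule for $R_1$ is symmetric.

\paragraph{Meeting protocol for $R_2$.}
On finding the exit $E$ at time $\tau$, robot $R_2$ chooses a time $t$ such that
\begin{equation}\label{eq:pickup}
|R_1(t)-E|\le\min\{t-\tau,\;L-t\}.
\end{equation}
It walks to the point $R_1(t)$ and, if it is early, waits there for $R_1$. Both robots then walk straight to $E$.

\medskip
By~\eqref{eq:pickup}, robot $R_2$ is at the meeting point by time $t$, and both robots are at the exit by time $L$. Our task is to design trajectories for which such a time $t$ always exists.

\subsection{Where earlier algorithms lose time}

This subsection fixes some points and explains the idea informally. Write $P(\alpha)=(\cos\alpha,\sin\alpha)$ and let
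\[
A=P(\pi),\quad A'=P(0),\quad D=P(g),\quad B=P(-g),\quad X=P(-g-2\rho),\quad M=(\cos g,0);
\]
see Figure~\ref{fig:alg}. Then $M$ is the midpoint of $BD$, and~\eqref{eq:theta} gives $|B-D|=\rho$ and $|X-D|=2\rho$.

Suppose that the robots search from $A$ in opposite directions, so that $R_1$ is at $D$ and $R_2$ is at $B$ at time $\chi$. An exit at $X$ is found by $R_2$ at time $\chi-2\rho$. It catches $R_1$ at $D$, and they are back at $X$ at time $L$. An exit just beyond $X$ would take longer, unless $R_1$ leaves the boundary at $D$. This is the reason for a detour. Because of the exits just before $B$, robot $R_1$ cannot be back at $D$ before time $\chi+\rho$.

In the algorithms of~\cite{CGKNOV,BLLSW,DS}, a robot searches nothing between leaving the boundary and returning to the same point. With our parameters, the whole arc $BA'D$ would then be unexplored at time $\chi+\rho$, and the remaining time $\rho$ would not suffice. However, the exits near $X$ require only a short visit to the interior. We use the rest of the period $[\chi,\chi+\rho]$ to search most of the arc $BA'D$, from the inside towards its ends.

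\subsection{The new algorithm}

Let $C=P(0.15)$ and $\mu=\rho-(g-0.15)\approx0.625892$. Let $v=(X-D)/(2\rho)$ be the unit vector pointing from $D$ to $X$. We choose the point $Z=D+\lambda v$ so that the path $DZC$ has length $\mu$. Explicitly,
\[
\lambda=\frac{\mu^2-|C-D|^2}{2\,\bigl(\mu-(C-D)\cdot v\bigr)}\approx0.23573,\qquad Z\approx(0.66817,\,0.37179).
\]

\noindent\textbf{Algorithm $\mathcal R$} (with a reversed search). The robots move at unit speed. The search trajectory of $R_1$ has the following phases.
\begin{itemize}
\item[$\star$] \emph{Deployment phase}, $-1\le t\le0$: go from $O$ to $A$.
\item[$\star$] \emph{Forward phase}, $0\le t\le\chi$: follow the boundary from $A$ to $D$, so that $R_1(t)=P(\pi-t)$.
\item[$\star$] \emph{Detour phase}, $\chi\le t\le\chi+\mu$: follow the segments $DZ$ and $ZC$.
\item[$\star$] \emph{Backward phase}, $\chi+\mu\le t\le\chi+\rho$: follow the boundary from $C$ back to $D$.
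\item[$\star$] \emph{Meeting phase}, $\chi+\rho\le t\le L-\rho/2$: follow the segment $DM$.
\item[$\star$] \emph{Joint phase}: go straight from $M$ to $C$, and follow the boundary through $A'$ to $P(-0.15)$.
\end{itemize}
Until the robots meet at $M$, the trajectory of $R_2$ is the mirror image of that of $R_1$ in the line $AA'$. In the joint phase $R_2$ accompanies $R_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.2,>=stealth]
\coordinate (O) at (0,0);
\coordinate (A) at (180:1);
\coordinate (Ap) at (0:1);
\coordinate (D) at (29.96:1);
\coordinate (B) at (-29.96:1);
\coordinate (C) at (8.594:1);
\coordinate (X) at (-144.41:1);
\coordinate (Z) at (0.6682,0.3718);
\coordinate (M) at (0.8664,0);
\draw[gray] (O) circle (1);
\draw[gray,dashed] (Z)--(X);
\draw[gray,dashed] (M)--(B);
\draw[thick,->] (O)--(A);
\draw[thick,->] (A) arc (180:90:1);
\draw[thick] (90:1) arc (90:29.96:1);
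\draw[thick,->] (D)--(Z);
\draw[thick,->] (Z)--(C);
\draw[thick,->] (C) arc (8.594:21:1);
\draw[thick] (21:1) arc (21:29.96:1);
\draw[thick,->] (D)--(M);
\foreach \p in {O,A,Ap,D,B,C,X,Z,M} \fill (\p) circle (0.011);
\node[above] at (O) {$O$};
\node[left] at (A) {$A$};
\node[right] at (Ap) {$A'$};
\node[above right] at (D) {$D$};
\node[below right] at (B) {$B$};
\node[right] at (C) {$C$};
\node[below left] at (X) {$X$};
\node[above left] at (Z) {$Z$};
\node[left] at (M) {$M$};
\end{tikzpicture}
\caption{The search trajectory $O,A,D,Z,C,D,M$ of $R_1$ in Algorithm $\mathcal R$, up to the forced meeting at $M$.}
\label{fig:alg}
\end{figure}

The main part of the analysis concerns exits found in the forward phase.

\begin{lemma}\label{lem:forward}
Let $0\le\tau\le\chi$, $E=R_2(\tau)$ and $r=(L-\tau)/2$. Then $|R_1(L-r)-E|\le r$.
\end{lemma}

\begin{proof}
We have $E=P(\tau-\pi)$ and $r\ge\rho$. Put $t=L-r$. We distinguish four cases according to the position of $R_1$ at time $t$.

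\smallskip\noindent\emph{Case 1: $R_1$ is in its forward phase, that is, $r\ge2\rho$.}
The claim is trivial if $r\ge2$. Otherwise, the arc from $E$ through $A'$ to $R_1(t)$ has length
\[
2\pi-t-\tau=2\pi-2L+3r=\theta(r)+G(r),
\]
which is at most $\theta(r)$ by~\eqref{eq:G3}. So its chord has length at most $r$.

\smallskip
In the other cases $t=\chi+u$ and $r=2\rho-u$ for some $u\in[0,\rho]$. The exit is $E(u)=P(-g-2\rho+2u)$, and we write $Q(u)=R_1(\chi+u)$.

\smallskip\noindent\emph{Case 2: $R_1$ is on $DZ$, that is, $0\le u\le\lambda$.}
Here $|Q(u)-X|=2\rho-u=r$. The point $Q(u)$ lies on the half of the chord $DX$ that contains $D$, so its polar angle is in $[-\rho,g]$. The angle at $O$ between $X$ and $Q(u)$ therefore lies in $[g+\rho,\,2g+2\rho]\subset(0,\pi)$. The angle between $E(u)$ and $Q(u)$ is smaller by $2u$, where $2u<g+\rho$. Hence $|Q(u)-E(u)|\le|Q(u)-X|=r$.

\smallskip\noindent\emph{Case 3: $R_1$ is on $ZC$, that is, $\lambda\le u\le\mu$.}
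We show that
\[
\Phi(u)=(2\rho-u)^2-|Q(u)-E(u)|^2=\bigl[(2\rho-u)^2-|Q(u)|^2-1\bigr]+2\,Q(u)\cdot E(u)
\]
is positive. Since $Q$ moves along a line at unit speed, the bracket is affine in $u$. We also have $|Q|\le1$, $|Q'|=1$, $|E'|=2$ and $|E''|=4$. Therefore
\[
\Phi''=4\,Q'\cdot E'+2\,Q\cdot E''\le16 .
\]
The rounded values at the ends and at the midpoint of $[\lambda,\mu]$ are as follows.
\[
\begin{array}{c|c|c|c|c}
u & Q(u) & E(u) & 2\rho-u & \Phi(u)\\ \hline
0.23573 & (0.66817,\ 0.37179) & (-0.46022,\ -0.88781) & 1.76186 & 0.244\\
0.43081 & (0.82847,\ 0.26062) & (-0.08796,\ -0.99612) & 1.56678 & 0.036\\
0.62589 & (0.98877,\ 0.14944) & (\phantom{-}0.29751,\ -0.95472) & 1.37170 & 0.185
\end{array}
\]
Each half of $[\lambda,\mu]$ has length $\ell<0.196$, so $8\ell^2<0.31$. Parametrize either half linearly by $x\in[0,1]$, with $x=0$ at the midpoint of $[\lambda,\mu]$. Then $\Phi+8\ell^2x(1-x)$ is a concave function of $x$, and hence
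\[
\Phi\ge0.03(1-x)+0.18x-0.31x(1-x)=0.03-0.16x+0.31x^2 .
\]
This quadratic has negative discriminant, so $\Phi>0$.

\smallskip\noindent\emph{Case 4: $R_1$ is in its backward phase, that is, $\mu\le u\le\rho$.}
With $d=\rho-u$ we have $Q(u)=P(g-d)$ and $E(u)=P(-g-2d)$. Their distance is $2\sin(g+d/2)\le\rho+d=r$.
\end{proof}

\begin{theorem}\label{thm:upper}
Algorithm $\mathcal R$ has evacuation time at most $1+\chi+4\sin\chi\approx5.616279$.
\end{theorem}

\begin{proof}
The forward, backward and joint phases together cover the boundary. An exit at $A$ is reached by both robots at time $0$. The joint phase starts at time $L-\rho/2$ and lasts $|M-C|+0.3<0.494<\rho/2$. So an exit first visited in that phase is reached by both robots before time $L$.

Every other exit $E$ is found by one robot alone, say by $R_2$ at time $\tau$. If this happens in the forward phase, then $t=(L+\tau)/2$ satisfies~\eqref{eq:pickup} by Lemma~\ref{lem:forward}. If it happens in the backward phase, then $\tau\le L-\rho$ and $E=P(\alpha)$ with $|\alpha|\le g$. In this case
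\[
|M-E|^2=1+\cos^2g-2\cos g\cos\alpha\le\sin^2g=(\rho/2)^2,
\]
so $t=L-\rho/2$ satisfies~\eqref{eq:pickup}. In both cases $t\le L-\rho/2$, and the search trajectory of $R_1$ does not visit $E$ up to that time. Thus $R_1$ stays on it until it is met, and the meeting protocol brings both robots to $E$ by time $L$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In the lemmas of this section we consider an arbitrary algorithm with evacuation time at most $1+L$. Unless an exit is mentioned, all statements refer to its search trajectories. We show that such an algorithm has no time to spare. First, both robots must be off the boundary during a certain time interval. Second, one of them must have searched a length of at least $\chi$ before that interval. Third, neither of them can have searched more.

We start with two general tools. The first expresses that news travels no faster than a robot.

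\begin{lemma}\label{lem:news}
Every boundary point $E$ has $\tau(E)\le L$. If $0\le r\le L$ and $\tau(E)\ge L-2r$, then $|R_i(L-r)-E|\le r$ for $i=1,2$.
\end{lemma}

\begin{proof}
The run with the exit at $E$ agrees with the run without an exit up to time $\tau=\tau(E)$. This gives $\tau\le L$.

Put $t=L-r$, so that $\tau\ge t-r$, and suppose that $|R_i(t)-E|>r$. For every $s$ with $\tau\le s\le t$ we have
\[
|R_i(s)-E|>r-(t-s)\ge s-\tau .
\]
So the search trajectory of $R_i$ does not visit $E$ up to time $t$. If $\tau\le t$, then $E$ is found by the other robot. In both runs that robot is within distance $s-\tau$ of $E$ at each time $s\in[\tau,t]$, and so in neither run is it at $R_i(s)$. Hence, whether or not $\tau\le t$, robot $R_i$ makes the same observations in both runs up to time $t$. With the exit at $E$, it is therefore at $R_i(t)$ at time $t$, and it first reaches $E$ after time $t+r=L$. This is a contradiction.
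\end{proof}

\begin{corollary}\label{cor:news}
Let $0\le r<2$.
\begin{enumerate}
\item[(a)] The boundary points $E$ with $\tau(E)\ge L-r$ have pairwise distances at most $r$, and they lie in an arc of length at most $\theta(r)$.
\item[(b)] Suppose that a robot is at a boundary point $Y$ at time $L-r$. Then the open arc of length $2\pi-2\theta(r)$ centred at the antipode of $Y$ is explored before time $L-2r$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:news}, the points in (a) lie in the disk of radius $r/2$ around $R_1(L-r/2)$. This disk meets the boundary in an arc of diameter at most $r<2$, and such an arc has length at most $\theta(r)$. The arc in (b) consists of the boundary points at distance more than $r$ from $Y$, so Lemma~\ref{lem:news} applies directly.
\end{proof}

We call the arc in (b) the \emph{far arc} of the robot at time $L-r$. The second tool bounds what a robot can gain by short-cuts.

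\begin{lemma}\label{lem:shortcut}
Let $K$ be either the whole boundary, in which case we put $c=2$, or a closed arc longer than $\pi$ whose endpoints are at distance $c$. Suppose that a robot moves from a point of $K$ to a point of $K$ in time $t$, and that it spends time $w<c$ outside $K$ on the way. Then the distance between the two points along $K$ is at most $t+\theta(w)-w$. If also $w\le1.35$, this distance is at most $t+w/10$.
\end{lemma}

\begin{proof}
If two points of $K$ are at distance less than $c$, then the shorter arc between them lies in $K$. The times at which the robot is outside $K$ form countably many open intervals, whose lengths $w_j$ sum to $w$. On each of them, replace the motion by a motion at constant speed along the shorter arc with the same endpoints. This arc has length at most $\theta(w_j)$. The result is a Lipschitz curve in $K$ whose speed is at most $1$ at almost all other times. Since $\theta$ is convex and $\theta(0)=0$, its length is at most
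\[
t-w+\sum_j\theta(w_j)\le t-w+\theta(w).
\]
Finally, $\theta(1.35)<1.482<1.1\cdot1.35$, so convexity gives $\theta(w)\le1.1\,w$ for $w\le1.35$.
\end{proof}

We can now show that the search has to be interrupted. Put
\[
t_1=L-1.97\approx2.64628,\qquad t_2=L-\sqrt3\approx2.88423 .
\]

\begin{lemma}\label{lem:window}
Neither robot is on the boundary at any time in $[t_1,t_2]$.
\end{lemma}

\begin{proof}
Suppose that a robot is at a boundary point $Y$ at time $L-r$, where $\sqrt3\le r\le1.97$. Let $F$ be its far arc. Before time $L-2r$ the other robot visits a length of at most $L-2r$. By Corollary~\ref{cor:news}(b), the first robot has therefore visited a subset of $F$ of length at least
\[
f=2\pi-2\theta(r)-(L-2r).
\]
The quantity $f$ decreases with $r$ and exceeds $0.01$ at $r=1.97$, so it is positive. It follows that the robot is in the closure of $F$ at some time in $[f,L-r]$. At that moment its distance from $Y$ along the boundary is at least $\theta(r)$. If it spent time at most $1.35$ off the boundary on its way to $Y$, Lemma~\ref{lem:shortcut} would give
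\[
\theta(r)\le L-r-f+0.135 .
\]
This says that $G(r)\le0.135$, contrary to~\eqref{eq:G1}.

So a robot that is on the boundary at some time in $[t_1,t_2]$ visits a length of at most $t_2-1.35<t_1$ by time $t_2$. Any other robot visits a length of at most $t_1$ by then. If the lemma failed, the length explored by time $t_2$ would thus be at most
\[
t_1+t_2-1.35<4.181<4\pi/3 .
\]
But by Corollary~\ref{cor:news}(a), the length still unexplored at time $t_2$ is at most $\theta(\sqrt3)=2\pi/3$.
\end{proof}

We next describe the state of the search during the interruption. Let $U$ be the set of boundary points $E$ with $\tau(E)>t_1$. It is open in the boundary, and it is nonempty because $2t_1<2\pi$. By Lemma~\ref{lem:window} its points have $\tau(E)>t_2$, so $U$ lies in an arc of length at most $2\pi/3$.

Let $H$ be the shortest open arc containing $U$, and let $h\le2\pi/3$ be its length. From now on $B$ and $D$ denote the endpoints of $H$. Both are limits of points of $U$. Put $c=|B-D|$, so that $h=\theta(c)$ and
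\begin{equation}\label{eq:hc}
h-c\le2\pi/3-\sqrt3<0.37 .
\end{equation}
The complementary closed arc $K$ has length $k=2\pi-h$, and all of it is explored by time $t_1$. We identify boundary points with their arc-length coordinates, chosen so that $D=0$, $B=k$ and $K=[0,k]$.

Let $e_i$ be the length of the part of $K$ that $R_i$ visits by time $t_1$, and let $w_i$ be the time it spends outside $K$ during $[0,t_1]$. Then $e_1+e_2\ge k$ and $e_i+w_i\le t_1$. Consequently
\begin{equation}\label{eq:waste}
w_1+w_2\le2t_1-k<h-0.99 .
\end{equation}
By~\eqref{eq:hc} and~\eqref{eq:waste} we have $w_i<c$ and $w_i<1.11$, so Lemma~\ref{lem:shortcut} applies to $K$. We use it in the following form. If during $[0,t]$, where $t\le t_1$, a robot visits $x_0,\dots,x_n\in K$ in this order and spends time $w$ outside $K$, then
\begin{equation}\label{eq:walk}
\sum_{j=1}^n|x_j-x_{j-1}|\le t+\frac w{10}.
\end{equation}
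The right-hand side is always less than $2.76$, whereas $k\ge4\pi/3$. So no robot visits both ends of $K$ by time $t_1$. We name the robots so that $R_1$ visits $D$ and $R_2$ visits $B$ by that time. Then~\eqref{eq:walk} gives
\begin{equation}\label{eq:range}
\text{up to time $t_1$, $R_1$ avoids $[2.76,\,k]$ and $R_2$ avoids $[0,\,k-2.76]$.}
\end{equation}

Some robot must later return to an end of $H$. To make this precise, choose points $D_n,B_n\in U$ with $D_n\to D$ and $B_n\to B$, and let $\tau_n=\min\{\tau(D_n),\tau(B_n)\}$. Then $\tau_n>t_2$, and $|D_n-B_n|\le L-\tau_n$ by Corollary~\ref{cor:news}(a). After passing to a subsequence we may assume that
\begin{equation}\label{eq:rstar}
\tau_n\to L-r^*,\qquad\text{where } c\le r^*\le\sqrt3 .
\end{equation}
By continuity, some robot is at $B$ or at $D$ at time $L-r^*$. The next lemma measures the cost of this return. It uses the function
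\[
\varphi(x)=4\sin(x/2)-x,
\]
which is strictly increasing on $[0,2\pi/3]$ and satisfies $\varphi(\theta(r))=2r-\theta(r)$.

\begin{lemma}\label{lem:return}
Let $e=\max\{e_1,e_2\}$. Then $\varphi(h)\le e+L-2\pi$, and the inequality is strict if $r^*>c$.
\end{lemma}

\begin{proof}
By symmetry we may assume that a robot is at $D$ at time $L-r^*$.

\smallskip\noindent\emph{Case 1: this robot is $R_2$.}
It was at $B$ at some time in $[0,t_1]$. Let $w$ be the time it spends outside $K$ between then and time $L-r^*$. If $w<c$, Lemma~\ref{lem:shortcut} gives
\[
2\pi-h\le L-r^*+\theta(w)-w\le L-c+(h-c).
\]
Then $2\pi-L\le2(h-c)<0.74$, which is false. So $w\ge c$, and therefore $e_2\le L-r^*-c$. From $2\pi-h\le e_1+e_2$ we obtain
\[
r^*+c-h\le e+L-2\pi .
\]
Since $\varphi(h)=2c-h$, both claims follow.

\smallskip\noindent\emph{Case 2: this robot is $R_1$.}
Put $\theta^*=\theta(r^*)\in[h,2\pi/3]$ and $s=L-2r^*$. The far arc of $R_1$ is $F=(\theta^*,2\pi-\theta^*)\subset K$. Each point of $F$ is explored before time $s$, and also by time $t_1$. So it is visited by $R_1$ by time $t_1$, or by $R_2$ before time $s$.

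Suppose that $R_2$ visits a point of $[0,\theta^*]$ by time $t_1$. By~\eqref{eq:range} we then have $\theta^*>k-2.76\ge2\pi-\theta^*-2.76$. Hence $\theta^*>1.76$ and $\varphi(\theta^*)>\varphi(1.76)>1.3$. On the other hand,~\eqref{eq:range} shows that $R_2$ visits all of $(2.76,\,2\pi-\theta^*)\subset F$ before time $s$. Thus $2\pi-\theta^*-2.76\le L-2r^*$, that is,
\[
\varphi(\theta^*)\le L+2.76-2\pi<1.1 .
\]
This is a contradiction.

So $R_1$ visits all of $[0,\theta^*]$ by time $t_1$. Every point of $[0,2\pi-\theta^*)$ is then visited by $R_1$ by time $t_1$, or by $R_2$ before time $s$. It follows that $2\pi-\theta^*\le e_1+s$, which gives $\varphi(\theta^*)\le e+L-2\pi$. Finally, $\varphi(h)\le\varphi(\theta^*)$, with strict inequality if $r^*>c$.
\end{proof}

Since $e\le t_1$, Lemma~\ref{lem:return} gives $\varphi(h)<0.98<\varphi(1.1)$, and so $h<1.1$. Together with~\eqref{eq:waste} and $k\le2t_1$, this yields
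\begin{equation}\label{eq:tight}
5.18<k<5.3,\qquad w_1+w_2<0.11 .
\end{equation}
The robots thus spend almost all of $[0,t_1]$ searching $K$. This allows us to find the exact moment at which they must stop.

\begin{lemma}\label{lem:stop}
We have $e_1\le\chi$ and $e_2\le\chi$. If $e_1=\chi$, then $R_1$ is in $K$ throughout $[0,\chi]$ and $R_1(\chi)=D$. If $e_2=\chi$, then $R_2$ is in $K$ throughout $[0,\chi]$ and $R_2(\chi)=B$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $R_1$. Assume that $e_1\ge\chi$. Let $t=\chi+\eps$ be the last time in $[0,t_1]$ at which $R_1$ is in $K$, and let $x\in K$ be its position then. We have $0\le\eps<0.028$, and $R_1$ spends time at most $\eps$ outside $K$ during $[0,t]$. As $K$ is closed, the lemma follows once we show that $\eps=0$ and $x=0$.

Let $m$ be the largest point of $K$ that $R_1$ visits by time $t_1$. By~\eqref{eq:walk},
\[
\chi\le e_1\le m\le t+\eps/10<2.65 .
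\]
Put $r=L-t=2\rho-\eps$ and $s=L-2r$. Then $1.97\le r\le2\rho$, so $2.79<\theta(r)<3.044$ and $s<0.68$. The far arc $F$ of $R_1$ at time $t$ has length more than $0.19$, and it is explored before time $s$.

\smallskip\noindent\emph{Step 1: $R_1$ moves towards $D$.}
Suppose that during $[0,t]$ robot $R_1$ visits $0$ and later $m$. Then~\eqref{eq:walk} gives $m+(m-x)\le t+\eps/10$, so
\[
2.58<\chi-1.1\eps\le x\le m<2.65 .
\]
The antipode $x+\pi$ therefore lies in $(5.72,5.80)$. Since $k<5.3$, its Euclidean distance from $K$ exceeds $0.4$. The antipode belongs to $F$, so some robot visits it before time $s$. That robot also visits $K$ during $[0,t_1]$, so it spends time more than $0.4$ outside $K$ in this period. This contradicts~\eqref{eq:tight}.

Hence $R_1$ visits $m$, $0$ and $x$ in this order, and~\eqref{eq:walk} gives
\begin{equation}\label{eq:first}
m+x\le t+\eps/10 .
\end{equation}
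In particular $x\le1.1\eps<0.031$. So $F=(x+\theta(r),\,y)$, where $y=x+2\pi-\theta(r)<3.53$, and $F\subset(m,k)$. The set visited by a robot up to a given time is closed. Therefore $R_2$ visits the closure of $F$ by time $s$, and all of $[m,k]$ by time $t_1$.

\smallskip\noindent\emph{Step 2: $R_2$ visits all of $[m,y]$ by time $s$.}
Suppose that it first visits some $z\in[m,y]$ after time $s$. Then $z$ is not in the closure of $F$, so $z<y-0.19$. Robot $R_2$ visits $y$ by time $s$. Since $k-y>1.6$, inequality~\eqref{eq:walk} shows that it does not also visit $k$ by time $s$. So $y$ is visited before both $z$ and $k$. Depending on whether $m$ is first visited before or after $y$, robot $R_2$ visits one of the sequences
\[
(m,y,z,k),\qquad(m,y,k,z),\qquad(y,m,k),\qquad(y,k,m)
\]
in order during $[0,t_1]$. For each of them, the left-hand side of~\eqref{eq:walk} is at least $(k-m)+0.19>2.72$. The right-hand side is at most $t_1+0.011<2.66$. This contradiction proves the claim of Step~2, and hence
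\begin{equation}\label{eq:second}
x+2\pi-\theta(r)-m\le s .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Adding~\eqref{eq:first} and~\eqref{eq:second}, and using $s+t=2L-3r$, we get
\[
2x+G(r)\le\eps/10 .
\]
By~\eqref{eq:G2} we have $G(r)\ge\eps$. Since $x$ and $\eps$ are nonnegative, both are zero.
\end{proof}

The last two lemmas leave only one possibility.

\begin{lemma}\label{lem:rigid}
We have $h=2g$ and $r^*=c=\rho$. Both robots are in $K$ throughout $[0,\chi]$, and $R_1(\chi)=D$ and $R_2(\chi)=B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stop} we have $e\le\chi$, so $h\ge2\pi-e_1-e_2\ge2g$. Lemma~\ref{lem:return} now gives
\[
2\rho-2g=\varphi(2g)\le\varphi(h)\le e+L-2\pi\le\chi+L-2\pi=2\rho-2g .
\]
So equality holds throughout. It follows that $h=2g$, $r^*=c=\rho$ and $e_1=e_2=\chi$. The remaining statements follow from Lemma~\ref{lem:stop}.
\end{proof}

\begin{theorem}\label{thm:lower}
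In the face-to-face model, every deterministic algorithm for two robots starting at the centre of the unit disk has evacuation time at least $1+\chi+4\sin\chi\approx5.616279$. Hence Algorithm~$\mathcal R$ is optimal.
\end{theorem}

\begin{proof}
Suppose that an algorithm has evacuation time $1+L-\eta$ with $\eta>0$. Let the robots wait at the centre for time $\eta$ before running it. The new algorithm has evacuation time $1+L$, and neither robot is on the boundary at time $0$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

The same analysis answers the question of~\cite{CGKNOV} on forced meetings.

\begin{theorem}\label{thm:meeting}
In every optimal algorithm, the search trajectories are at the two ends of a chord of length $\rho$ at time $\chi$, and they meet at the midpoint of this chord at time $L-\rho/2$. At the time of the meeting, an arc of positive length is still unexplored.
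\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rigid}, the robots are at $D$ and $B$ at time $\chi$, we have $|B-D|=\rho$, and the times $\tau_n$ in~\eqref{eq:rstar} tend to $L-\rho$. By Lemma~\ref{lem:news}, at time $(L+\tau_n)/2$ each robot is within distance $(L-\tau_n)/2$ of both $D_n$ and $B_n$. In the limit, each robot is within distance $\rho/2$ of both $D$ and $B$ at time $L-\rho/2$. The only such point is the midpoint $M$ of $BD$.

The set that is unexplored at this time is open, so it remains to show that it is nonempty. Suppose that it is empty. The robot that explores $D_n$ must then go on to $M$, so
\[
\tau_n\le\tau(D_n)\le L-\rho/2-|D_n-M| .
\]
Hence $\tau(D_n)\to L-\rho$, and likewise $\tau(B_n)\to L-\rho$. So at time $L-\rho=\chi+\rho$ one robot is at $D$ and the other is at $B$, and from there they move straight to $M$.

Consider the midpoint of the arc $H$. It is not visited during $[0,\chi]$, when the robots are in $K$, nor during $[\chi+\rho,\,L-\rho/2]$, when they are on the chord $BD$. Each robot is at an end of $H$ both at time $\chi$ and at time $\chi+\rho$. A visit to the midpoint in between would take time at least $4\sin(g/2)>2\sin g=\rho$. So the midpoint of $H$ is unexplored at time $L-\rho/2$, a contradiction.
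\end{proof}

\section{Conclusion}

We have shown that the optimal time for evacuating two robots from the unit disk with face-to-face communication is $1+\chi+4\sin\chi\approx5.616279$. This closes the gap between the bounds $5.255$ of~\cite{CGKNOV} and $5.6234$ of~\cite{DS}. The optimum is attained by trajectories made of a few segments and arcs, in which part of the boundary is searched backwards. The forced meeting was introduced in~\cite{CGKNOV} and dropped in the later improvements~\cite{BLLSW,DS}, but no optimal algorithm can do without it.

Lemma~\ref{lem:news} does not depend on the shape of the domain, and it may help to find the optimal times for two robots in the triangle and the square~\cite{CMNO}. Our results do not cover three or more robots, or the problem from~\cite{CGKNOV} in which the exit lies at a vertex of a regular $n$-gon.

\begin{thebibliography}{9}

\bibitem{BLLSW}
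S.~Brandt, F.~Laufenberg, Y.~Lv, D.~Stolz, and R.~Wattenhofer.
Collaboration without communication: Evacuating two robots from a disk.
In \emph{Proc.\ CIAC 2017}, LNCS 10236, pages 104--115. Springer, 2017.

\bibitem{CGS}
H.~Chuangpishit, K.~Georgiou, and P.~Sharma.
Average case -- worst case tradeoffs for evacuating 2 robots from the disk in the face-to-face model.
arXiv:1807.08640, 2018.

\bibitem{CMNO}
H.~Chuangpishit, S.~Mehrabi, L.~Narayanan, and J.~Opatrny.
Evacuating equilateral triangles and squares in the face-to-face model.
arXiv:1812.10162, 2018.

\bibitem{CGGKMP}
J.~Czyzowicz, L.~G\k{a}sieniec, T.~Gorry, E.~Kranakis, R.~Martin, and D.~Paj\k{a}k.
Evacuating robots via unknown exit in a disk.
In \emph{Proc.\ DISC 2014}, pages 122--136. Springer, 2014.

\bibitem{survey}
J.~Czyzowicz, K.~Georgiou, and E.~Kranakis.
Group search and evacuation.
In \emph{Distributed Computing by Mobile Entities}, LNCS 11340. Springer, 2019.

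\bibitem{CGKNOV}
J.~Czyzowicz, K.~Georgiou, E.~Kranakis, L.~Narayanan, J.~Opatrny, and B.~Vogtenhuber.
Evacuating robots from a disk using face-to-face communication.
\emph{Discrete Mathematics and Theoretical Computer Science}, 22(4), \#4, 2020.
Extended abstract in \emph{Proc.\ CIAC 2015}. arXiv:1501.04985.

\bibitem{DS}
Y.~Disser and S.~Schmitt.
Evacuating two robots from a disk: A second cut.
In \emph{Proc.\ SIROCCO 2019}. Springer, 2019. arXiv:1905.10592.

\bibitem{GGK}
K.~Georgiou, N.~Giachoudis, and E.~Kranakis.
Evacuation from a disk for robots with asymmetric communication.
In \emph{Proc.\ ISAAC 2022}, LIPIcs 248, article 19, 2022.

\bibitem{K26}
E.~Kranakis.
Two-robot evacuation from a unit disk in the segment visibility model.
arXiv:2611.19992, 2026.

\end{thebibliography}

\end{document}
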